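# Vertex-weighted all-pairs shortest paths with sublinear dependence on clique-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kratsch and Nelles solved all-pairs shortest paths (APSP) with nonnegative vertex weights in time $O(k^2n^2)$, given a clique-width $k$-expression. They asked whether $O(kn^2)$ is possible, and Ducoffe reached that bound up to logarithmic factors. We answer the question and then go polynomially below it. Given an expression, we solve the problem deterministically in time $O(k^{0.686}n^2)$, and in time $O(k^{1/2+\varepsilon}n^2)$ when $k$ is at most a small power of $n$. Given only the graph, we solve it in expected time $\tilde O(k^{0.931}n^2)$, where $k$ is its clique-width.

## 1. Introduction

Throughout, $G=(V,E)$ is an undirected graph with $n$ vertices and weights $w:V\to\mathbb R_{\ge0}$. The notation $\tilde O$ hides factors $\log^{O(1)}n$, and $\omega$ is the matrix multiplication exponent.

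### Previous results

*With a $k$-expression.* Kratsch and Nelles [13] proved the bound $O(k^2n^2)$ and asked for $O(kn^2)$. Ducoffe [9] obtained $O(kn^2\log n)$ for unweighted graphs and, in the journal version, $\tilde O(kn^2)$ with vertex weights. To our knowledge these are the best bounds stated for this parameter.

*Without an expression.* Known approximations of clique-width lose exponentially in $k$ [16]. Bonnet, Duron, Pilipczuk, Sokołowski and Toruńczyk [5], improving on [7], solve unweighted APSP in $O(n^2)$ time on every fixed class of linear neighbourhood complexity. This includes bounded clique-width. Their hidden constant depends on the neighbourhood complexity, which can be exponential in $k$.

*General graphs.* Abboud, Fischer, Jin, Vassilevska Williams and Xi [1] solve vertex-weighted APSP in time $n^{(3+\omega)/2+o(1)}$, and slightly faster with rectangular matrix multiplication. Edge-weighted APSP was recently shown to be truly subcubic [3]; we do not use that result.

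### New results

Fix a real $\gamma\in(1/2,1)$ and an integer $r\ge1$. Call $(\gamma,r)$ *admissible* if the Boolean product of a $b^r\times b$ matrix and a $b\times b$ matrix can be computed deterministically in time $O(b^{r+2\gamma})$. There are two sources of such pairs.

- The pair $(\gamma,1)$ is admissible whenever $\gamma>(\omega-1)/2$.
- Lotti and Romani [14] proved that the exponent of this rectangular product is $r+1+o(1)$ as $r\to\infty$. So every $\gamma>1/2$ is admissible with some $r$.

**Theorem 1.** Given $G$ and a $k$-expression, where $2\le k\le n$, vertex-weighted APSP can be solved deterministically

- (a) in time $O(kn^2)$, without fast matrix multiplication;
- (b) in time $O(k^\gamma n^2\log^{O(1)}k)$, if $(\gamma,r)$ is admissible and $k^r\le n$.

**Theorem 2.** Given only $G$, of unknown clique-width $k$, vertex-weighted APSP can be solved by a Las Vegas algorithm

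- (a) in expected time $\tilde O(kn^2)$, without fast matrix multiplication;
- (b) in expected time $\tilde O(k^\theta n^2)$, if $(\gamma,r)$ is admissible and $k^r\le n$, where
$$\beta=1-\gamma,\qquad \theta=\frac{1+\beta}{1+\beta+\beta^2}<1.$$

Parts (b) give the following bounds.

| Range of $k$ | Multiplication bound | Expression given | Only $G$ given |
|---|---|---|---|
| all | $\omega<2.3714$ [2] | $O(k^{0.686}n^2)$ | $\tilde O(k^{0.931}n^2)$ |
| all | $\omega\le 9/4$ (preprint [15]) | $O(k^{0.626}n^2)$ | $\tilde O(k^{0.908}n^2)$ |
| $k\le n^{\delta}$, for some $\delta=\delta(\varepsilon)>0$ | [14] | $O(k^{1/2+\varepsilon}n^2)$ | $\tilde O(k^{6/7+\varepsilon}n^2)$ |

Theorem 1(a) answers the question of [13]. At $k=n$, Theorem 1(b) recovers the exponent $(3+\omega)/2$ of [1], though not its rectangular refinement.

A sublinear dependence on $k$ requires subcubic Boolean matrix multiplication. Indeed, an $n\times k$ by $k\times n$ Boolean product can be read from the distances in a three-layer graph with $k$ middle vertices, and this graph has clique-width at most $k+2$. So time $O(k^{1-\varepsilon}n^2)$ for $k=n^\alpha$ would multiply $n\times n$ Boolean matrices in time $O(n^{3-\alpha\varepsilon})$.

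### Method

Both proofs replace $G$ by a digraph whose arcs lie in few small blocks. Section 3 adapts the algorithm of [1] to such digraphs. Section 4 reads the blocks from an expression. Section 5 finds them without an expression. There we encode $G$ by the differences between near-twins, prove that small clique-width forces these differences to overlap heavily, and collect the overlaps greedily.

## 2. Preliminaries

Weights are only added and compared, at unit cost. All other work is done on a word RAM with $O(\log n)$-bit words. The length of a walk $v_0,\dots,v_h$ is $w(v_1)+\dots+w(v_h)$, and $d(u,v)$ denotes distance. Adding $w(u)$ to $d(u,v)$ gives the convention of [13].

**Representations.** A vertex-weighted digraph $H$ *represents* $G$ if:

- it contains $V$ with the same weights, and all its other nodes have weight zero;
- distinct $u,v\in V$ are adjacent in $G$ exactly when $H$ has a $u$–$v$ path with no inner node in $V$.

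Distances between vertices of $V$ are then the same in $G$ and $H$.

**Blocks.** A *$b$-block* is a product $P\times Q$ with $|P|,|Q|\le b$. Its *size* is $b$ and its *cost* is $b^{1+\gamma}$. A *cover* of a set of pairs is a list of blocks whose union contains the set. Its cost is the sum of the costs of its blocks. A cover of a digraph is a cover of its arcs, supplied with the adjacency submatrix of each block. Note that a $\lambda b$-block splits into $\lceil\lambda\rceil^2$ blocks of size $b$.

**Expressions.** Keep the leaves and union nodes of the parse tree of a $k$-expression. This gives a rooted binary tree $\mathcal T$ with leaf set $V$. The labels partition the set $V_x$ of leaves below a node $x$ into at most $k$ *classes*. Later operations cannot distinguish vertices with the same label, so:

- vertices in one class of $x$ have the same neighbours outside $V_x$;
- every class of $x$ is contained in a class of its parent.

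We use no other property of expressions. As in [13], a given expression has length $O(n^2)$. By keeping one linked list per label, all classes can be listed in $O(n^2)$ time.

**Tree clustering** (cf. [10]). Consider a rooted tree with $m$ nodes and at most two children per node, and an integer $z\ge1$. In linear time the tree can be partitioned into $O(m/z+1)$ connected *clusters*, each with at most $2z$ nodes and at most two child clusters.

To do so, work bottom-up. Mark a node when its subtree contains at least $z$ nodes that are not yet in the subtree of a marked node. Then mark the root and all lowest common ancestors of marked nodes. Assign each node to its nearest marked ancestor, possibly itself.

## 3. Shortest paths from a block cover

The next lemma applies Chan's bucketing technique [8] inside each block. It combines this with the multi-level pivots of [1], which build on Zwick's bridging sets [18].

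**Lemma 3.** Let $(\gamma,r)$ be admissible. Let $H$ be an $N$-node digraph with nonnegative vertex weights, given with a cover of cost at most $C$, where $C\ge N$. Suppose all blocks have size at most $B$, and $B^r=O(N)$. Then all distances in $H$ can be computed deterministically in time $NC\log^{O(1)}N$.

*Proof.* In this proof $\tilde O$ hides powers of $\log N$. Put $T=B^{1-\gamma}$. A $b$-block contains at most $b^2\le Tb^{1+\gamma}$ arcs, so $H$ has at most $TC$ arcs.

*Batched relaxation.* Suppose we have $\sigma$ vectors of values on the nodes. For every vector and every node, we want an in-neighbour of minimum value.

Consider a $b$-block $P\times Q$. For each vector, sort $P$ by value and cut it into $t=\lceil b^{1-\gamma}\rceil$ consecutive groups of size $O(b^\gamma)$. Multiply the $\sigma t\times b$ incidence matrix of these groups by the adjacency submatrix of the block. For each vector and each $v\in Q$, the product identifies the first group containing an in-neighbour of $v$. Scan that group. The time for the block is
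$$O\big(\lceil \sigma t/b^r\rceil\, b^{r+2\gamma}+\sigma b^{1+\gamma}\big)=O\big((\sigma+b^{r+\gamma-1})\,b^{1+\gamma}\big).$$

We have $b^{r+\gamma-1}\le B^r/T=O(N/T)$. Summing over the blocks, one synchronous Bellman–Ford round on $\sigma$ vectors takes time
$$O\big((\sigma+N/T)\,C\big).\tag{1}$$
The same holds for a backward round.

*Pivots.* Call a walk *optimal* if it is shortest and, subject to that, has the fewest arcs. Optimal walks are paths, and their subpaths are optimal. Replacing a subpath by an optimal path with the same ends preserves optimality. When $v$ is reachable from $u$, let $\eta(u,v)$ be the number of arcs of an optimal $u$–$v$ path.

For $0\le\ell\le L=\lceil\log_2T\rceil$ we construct a set $Z_\ell$ of size $\tilde O(N/2^\ell)$ with the following property.

> $(*)$ If $\eta(u,v)\ge2^\ell$, then some optimal $u$–$v$ path meets $Z_\ell$ within its first $2^\ell$ nodes, and some optimal $u$–$v$ path meets $Z_\ell$ within its last $2^\ell$ nodes.

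Let $Z_0$ contain all nodes. Given $Z_\ell$, put $h=2^\ell$ and run $h$ Bellman–Ford rounds from and to every node of $Z_\ell$. For each pair whose value strictly improves in round $h$, store a walk attaining that value. This walk has exactly $h$ arcs. It is a path, since deleting a cycle would give a walk with fewer arcs and no greater length. The stored paths include an optimal path for every pair with $\eta=h$ and one end in $Z_\ell$.

Let $Z_{\ell+1}$ be the greedy hitting set of the stored paths. It has size $O(N\log N/h)$ and is found in time $\tilde O(|Z_\ell|Nh)=\tilde O(N^2)$.

To check $(*)$, suppose $\eta(u,v)\ge2h$. Take an optimal path with a node $z\in Z_\ell$ among its first $h$ nodes. Replace the $h$ arcs following $z$ by the corresponding stored path. The result is optimal and meets $Z_{\ell+1}$ within its first $2h$ nodes. The other end is symmetric.

*Distances.* Run Dijkstra's algorithm from and to every node of $Z_L$. This takes time $\tilde O((N/T)\cdot TC)=\tilde O(NC)$.

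Now suppose all distances from and to $Z_{\ell+1}$ are known. For each $u\in Z_\ell$, start with the vector that is $0$ at $u$, is $d(u,z)$ at each $z\in Z_{\ell+1}$, and is $\infty$ elsewhere. By $(*)$, after $2^{\ell+1}$ rounds this vector equals $d(u,\cdot)$. Distances to $Z_\ell$ are obtained symmetrically. At $\ell=0$ we have all distances.

By (1), the Bellman–Ford rounds at each level take time $\tilde O(2^\ell(N/2^\ell+N/T)C)=\tilde O(NC)$. ∎

## 4. Proof of Theorem 1

We first compress the expression by introducing auxiliary nodes at only $O(n/k)$ nodes of $\mathcal T$.

**Lemma 4.** From $G$ and a $k$-expression one can construct, in $O(n^2)$ time, a digraph $H$ representing $G$ and a tree decomposition of $H$ with $O(n/k)$ bags of size $O(k)$. Every bag has at most two children, and every vertex of $V$ lies in exactly one bag.

*Proof.* Cluster $\mathcal T$ with $z=k$. Let $K$ be a cluster with root $x$. Its *items* are the leaves of $\mathcal T$ in $K$, viewed as singletons, and the classes of the roots of its child clusters. The $O(k)$ items partition $V_x$, and each lies inside a class of $x$.

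Call two distinct items *separated* unless they are classes of the same child cluster root. By the first property of classes, separated items are either completely adjacent or completely nonadjacent. One adjacency lookup decides which.

The nodes of $H$ are the vertices of $V$, together with two new zero-weight nodes $X^\uparrow,X^\downarrow$ for each class $X$ of each cluster root. For a leaf item $X=\{v\}$, write $X^\uparrow=X^\downarrow=v$. For each cluster $K$, add the arcs

- $X^\uparrow\to Y^\uparrow$ and $Y^\downarrow\to X^\downarrow$, whenever an item $X$ lies in the class $Y$ of the root of $K$;
- $X^\uparrow\to Y^\downarrow$, whenever $X,Y$ are separated, completely adjacent items.

Consider a path from $u\in V$ to $v\in V$ with no inner node in $V$. It climbs through sets containing $u$, uses one arc of the second kind, and descends through sets containing $v$. So $uv\in E$.

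Conversely, let $uv\in E$. In the cluster containing the lowest common ancestor of $u$ and $v$, these vertices lie in separated items. Those items are completely adjacent, which gives such a path. Hence $H$ represents $G$.

The bag of $K$ consists of the nodes of its items and the nodes of the classes of its root. Every arc lies within a bag. Every vertex of $V$ lies in one bag, and every new node lies in one bag or in two adjacent bags. So the bags form the required tree decomposition. ∎

The next lemma is standard (cf. [17]). We include its proof for completeness.

**Lemma 5.** After $O(nk^2)$ preprocessing, the distances from any one node of $H$ can be computed in time $O(nk)$.

*Proof.* A path that leaves a bag and returns to it does so through the intersection with a single neighbouring bag. We use this in two passes.

Bottom-up, run Floyd–Warshall on each bag, using its arcs and the tables of its children restricted to the shared nodes. This gives the distances between nodes of the bag in the subgraph belonging to its subtree. Top-down, run Floyd–Warshall again after adding the final table of the parent, restricted to the shared nodes. This gives the distances in $H$ between nodes of the bag. Both passes take time $O((n/k)k^3)$.

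For a source $u$, traverse the decomposition starting at a bag containing $u$. When moving from a bag $S$ to a new bag $S'$, the separator property gives
$$d(u,v)=\min_{y\in S\cap S'}\big(d(u,y)+d(y,v)\big)\qquad(v\in S').$$
This takes $O(k^2)$ time per bag. ∎

**Part (a).** Apply Lemma 5 to every vertex. The total time is $O(nk^2+kn^2)=O(kn^2)$.

**Part (b).** The digraph $H$ has $\Theta(n)$ nodes, and its bags give a cover of cost $O(nk^\gamma)$. Lemma 3 therefore takes time $k^\gamma n^2\log^{O(1)}n$. This proves the claim when $n\le k^{r+1}$.

For larger $n$, we remove the dependence on $\log n$ by passing to instances of size polynomial in $k$. Put $z=k^r$, and cluster the tree decomposition into $O(n/(kz))$ *regions* of $O(z)$ bags each. A *boundary node* is a node occurring in two regions. Boundary nodes are not in $V$, so they have weight zero. Each region has $O(k)$ of them, because it borders at most three other regions. By Lemma 5, the distances from all $O(n/z)$ boundary nodes take time
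$$O(nk^2+n^2k/z)=O(n^2).$$

For each pair of regions $R,R'$, possibly equal, form a digraph from the nodes and arcs in their bags. For each ordered pair $a,a'$ of their boundary nodes with $d(a,a')<\infty$, add a new node $c$ of weight $d(a,a')$ and the arcs $a\to c\to a'$.

This digraph has the same distances as $H$ between nodes of $R\cup R'$. Each added detour has the length of a path in $H$. Conversely, in a path of $H$ between nodes of $R\cup R'$, every maximal subpath of omitted arcs joins two boundary nodes and can be replaced by a detour.

After padding with isolated nodes, the digraph has $\Theta(kz)$ nodes. Cover its old arcs by bags and its new arcs by 1-blocks. The cost is $O(zk^{1+\gamma}+k^2)=O(zk^{1+\gamma})$. Lemma 3 solves this instance in time $(kz)^2k^\gamma\log^{O(1)}k$. Summing over the $O((n/(kz))^2)$ pairs proves (b). ∎

## 5. Proof of Theorem 2

Let $A$ be the adjacency matrix of $G$. Until Section 5.5, assume we know an integer $k$ with $\mathrm{cw}(G)\le k\le n$. The tree $\mathcal T$ of a $k$-expression is now used only in the analysis, through the two facts below.

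A *rectangle* is a product of a set of rows and a set of columns, not necessarily consecutive. Call a 0/1 matrix *simple* if it has at most $k$ distinct rows or at most $k$ distinct columns.

**(F1)** Every $W\subseteq V$ with $|W|\ge2$ contains two vertices whose rows differ in at most $2k$ columns of $W$.

This is trivial if $|W|\le2k$. Otherwise take a lowest node $x$ with $|V_x\cap W|>k$. Then $|V_x\cap W|\le2k$, and two vertices of this set lie in the same class of $x$.

**(F2)** The set $V\times V$ can be partitioned into rectangles on which $A$ is simple, so that every row and every column meets $O(\log n)$ of them.

To partition $W\times W$ with $|W|\ge2$, take a lowest node $x$ such that $X=V_x\cap W$ has size at least $|W|/3$. Then $|X|\le2|W|/3$. The matrix $A$ is simple on $X\times(W\setminus X)$ and on its transpose. Output these two rectangles, and recurse on $X$ and $W\setminus X$. Singletons give $1\times1$ rectangles.

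### 5.1 Eliminating near-twins

Near-twin elimination sequences were introduced in [6] and used for APSP in [5, 7]. We need to find one in near-quadratic time, even though (F1) guarantees only one good pair at each step. We use a variant of coordinate sampling [11] that stays valid when deletions depend on earlier random choices.

**Lemma 6.** Assume (F1). In time $\tilde O(n^2)$, with probability $1-O(1/n)$, one can find a numbering $V=\{1,\dots,n\}$ and parents $p(i)<i$ for $i\ge2$ such that every vertex has at most $\log_2n$ children, and the set
$$\Gamma=\{(i,j): j<i,\ A[i,j]\ne A[p(i),j]\}$$
has size $O(nk\log n)$.

*Proof.* Put $\ell=\lceil8\log_2n\rceil$, $M=4k\ell$ and $K=4M$. Choose independent uniformly random functions $h_1,\dots,h_\ell:V\to[M]$. Call the $\ell M$ sets $h_a^{-1}(b)$ *tests*. Each vertex lies in exactly a $1/M$ fraction of the tests.

We claim that, with high probability, *every* set of $K$ vertices meets at least half of the tests. Fix such a set and a family of $\ell M/2$ tests. Suppose the family contains a fraction $z_a$ of the tests of $h_a$, so that $\sum_a z_a=\ell/2$. The set avoids the family with probability
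$$\prod_a(1-z_a)^K\le e^{-K\ell/2}.$$
There are at most $n^K2^{\ell M}\le2^{3K\ell/8}$ choices of set and family. So the claim fails with probability at most $2^{-K\ell/8}\le n^{-K}$. Assume from now on that it holds.

Maintain the set $W$ of remaining vertices, initially $V$. A *trial* draws $\ell$ tests uniformly and independently, using fresh randomness. A pair of vertices in $W$ *passes* if their rows agree on $Z\cap W$ for every drawn test $Z$. Conditioned on the past:

- the pair from (F1) passes with probability at least $1-\ell\cdot2k/M=1/2$;
- a pair differing in at least $K$ columns of $W$ passes with probability at most $2^{-\ell}\le n^{-8}$.

If some pair passes, take the lexicographically first one. Delete the member that currently has *more* children, breaking ties arbitrarily. Give it the number $|W|$, measured before the deletion, and make the other member its parent. By induction, a vertex with $c$ children has at least $2^c$ descendants, counting itself. So it has at most $\log_2n$ children.

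With probability $1-O(1/n)$, at most $n\ell$ trials reduce $W$ to one vertex, and every selected pair differs in fewer than $K$ remaining columns. Then $|\Gamma|\le nK$.

To implement the trials, give each vertex a random $\ell$-bit string. For each vertex $u$ and test $Z$, store the XOR of the strings of the neighbours of $u$ in $Z\cap W$. This table has $\tilde O(nk)$ entries and is built in time $\tilde O(n^2)$. A deletion changes at most $n\ell$ entries. A trial sorts at most $n$ tuples of $\ell$ entries. The total time is $\tilde O(n^2)$.

Finally, consider the ideal run that compares rows exactly. It is independent of the strings and involves $\tilde O(n^3)$ comparisons of a pair on a test. The XORs misjudge each comparison with probability at most $n^{-8}$. So the actual and ideal runs coincide with probability $1-O(1/n)$. ∎

### 5.2 From a cover of Γ to a representation

The digraph below is of the kind used in [4, 7]. The additional point is that it inherits the block structure of $\Gamma$. This is where the bound on the number of children is needed.

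**Lemma 7.** Suppose we are given the output of Lemma 6 and a cover of $\Gamma$ of cost $C$, with block sizes at most $B$. In time $\tilde O(n^2+BC)$ one can construct a digraph on $\Theta(n)$ nodes that represents $G$, together with a cover of cost $\tilde O(n+C)$ and block sizes at most $B$.

*Proof.* For $i,j\ge2$, put
$$\partial(i,j)=A[i,j]-A[p(i),j]-A[i,p(j)]+A[p(i),p(j)].$$
This function is symmetric. If $j<i$ and $\partial(i,j)\ne0$, then $(i,j)\in\Gamma$ or $(i,p(j))\in\Gamma$. So we can cover the support of $\partial$ as follows. In each given block $P\times Q$, add to $Q$ the children of its members. Then add the transposed blocks, and cover the diagonal by 1-blocks.

Let $x_1,\dots,x_m$ be an Euler tour of the parent tree. Pad it by repeating its last vertex so that $m\le4n$ is a power of two. Put $A'[a,b]=A[x_a,x_b]$. Call $(a,b)\in[m-1]^2$ a *corner* if
$$A'[a,b]-A'[a+1,b]-A'[a,b+1]+A'[a+1,b+1]\ne0.$$
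If steps $a$ and $b$ of the tour traverse $\{i,p(i)\}$ and $\{j,p(j)\}$, this expression equals $\pm\partial(i,j)$. If either step is padding, it is zero. Each tree edge is traversed twice, so doubling the block sizes gives a cover of the corners.

For a dyadic interval $I\subsetneq[m]$, let $\hat I$ be its dyadic parent. The digraph has the nodes $V$, and zero-weight nodes $I^\uparrow,I^\downarrow$ for all dyadic intervals $I$. Its arcs are:

- $x_a\to\{a\}^\uparrow$ and $\{a\}^\downarrow\to x_a$, for all $a$;
- $I^\uparrow\to\hat I^\uparrow$ and $\hat I^\downarrow\to I^\downarrow$, for all $I\ne[m]$;
- $I^\uparrow\to J^\downarrow$, whenever $I\times J$ is inclusion-maximal among the products of dyadic intervals on which $A'$ is all ones.

Every 1-entry of $A'$ lies in such a maximal product, and no 0-entry does. So the digraph represents $G$. With two-dimensional prefix sums of $A'$, an arc of the third kind can be tested in constant time.

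Consider such an arc. Since $A'$ has zero diagonal, neither $I$ nor $J$ is $[m]$. We claim that $\hat I\times\hat J$ contains a corner. Otherwise $A'[a,b]=f(a)+g(b)$ on that product, for some functions $f$ and $g$. Since $A'$ takes at most two values, $f$ or $g$ is constant. Then $\hat I\times J$ or $I\times\hat J$ is all ones, contradicting maximality.

Therefore the arcs of the third kind are covered if we replace each block $P\times Q$ of the corner cover by
$$\{I^\uparrow:\hat I\cap P\ne\emptyset\}\times\{J^\downarrow:\hat J\cap Q\ne\emptyset\}.$$
This increases its size by a factor $O(\log n)$. Cover the other $O(n)$ arcs by 1-blocks.

Altogether each block has grown by a factor $O(\log^2n)$. Splitting the blocks back to their original sizes gives cost $\tilde O(n+C)$. Their adjacency submatrices have $\tilde O(n+BC)$ entries in total. ∎

### 5.3 The structure of Γ

Covering $\Gamma$ entry by entry costs $\tilde O(nk)$. To do better we need structure in $\Gamma$, although the parents $p(i)$ may be unrelated to the tree $\mathcal T$.

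Call a family of rectangles *row-thin* if every row meets $\tilde O(1)$ of them. Define *column-thin* in the same way.

**Lemma 8.** Let $f,g$ be simple matrices on the same rectangle, with at most $n$ rows and $n$ columns. Let $D$ be the set of positions where they differ. Then $D$ is covered by the union of a row-thin and a column-thin family of subrectangles. Together these families have $\tilde O(k)$ members and total area $\tilde O(|D|)$.

*Proof.* Up to transposing and exchanging $f$ and $g$, there are two cases.

*Case 1: $f$ has at most $k$ distinct rows, and $g$ has at most $k$ distinct columns.*

Let $P_a$ be the classes of equal rows of $f$, and $Q_b$ the classes of equal columns of $g$. On a cell $P_a\times Q_b$, the value of $f$ depends only on the column, and the value of $g$ only on the row. If their densities of ones in the cell are $\sigma$ and $\tau$, they differ on a fraction $\sigma+\tau-2\sigma\tau$ of it.

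Define a matrix $\mu$ to be $0$ on this cell if $\sigma+\tau\le1$, and $1$ otherwise. If $\sigma+\tau\le1$, then $2\sigma\tau\le(\sigma+\tau)^2/2\le(\sigma+\tau)/2$. Hence, within the cell,
$$|\{f\ne\mu\}|+|\{g\ne\mu\}|\le2\,|\{f\ne g\}|.$$
If $\sigma+\tau>1$, the same inequality follows by complementing $f$ and $g$.

The set $\{f\ne\mu\}$ consists of one rectangle for each row class $P_a$. The set $\{g\ne\mu\}$ consists of one rectangle for each column class $Q_b$. The first family is row-thin and the second is column-thin. These at most $2k$ rectangles cover $D$ and have total area at most $2|D|$.

*Case 2: both matrices have at most $k$ distinct rows.*

Form a bipartite multigraph whose at most $2k$ vertices are the row classes of $f$ and the row classes of $g$. Each row is an edge joining its two classes. A column assigns a bit to each class and so defines a cut. The entries of $D$ in that column are exactly the edges of this cut.

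We use the standard expander decomposition (cf. [12]). Put $\phi=1/(4\log_2(2n))$. The *volume* of a vertex set is its sum of degrees. Call a multigraph an *expander* if every cut has at least $\phi$ times as many edges as the smaller of the volumes of its two sides.

Repeatedly split any part that is not an expander along a violating cut, and delete the cut edges. Pay for them by charging $\phi$ to every edge end on the side of smaller volume. Each time an edge end is charged, the volume of its part at least halves. So it is charged at most $\log_2(2n)$ times, and at most half of all edges are deleted. Repeat the procedure on the deleted edges. This partitions the edges into $O(\log n)$ layers, each a vertex-disjoint union of expanders.

For each of these expanders $X$ and each column, choose a side of the column's cut that has minimum volume in $X$. For a vertex $a$ of $X$, let $P_{X,a}$ be the set of edges of $X$ at $a$. Let $Q_{X,a}$ be the set of columns whose chosen side contains $a$.

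The $O(k\log n)$ rectangles $P_{X,a}\times Q_{X,a}$ cover $D$, because every cut edge has an end on the chosen side. Every row meets at most two of them. Their total area in one column is the sum of the volumes of the chosen sides, which is at most $1/\phi$ times the size of the column's cut. So their total area is at most $|D|/\phi$. ∎

A *horizontal $b$-system* is a row-thin family of rectangles $P_t\times Q_t$ with $|P_t|\le b$. Its *length* is $\sum_t|Q_t|$. A *vertical $b$-system* is the transposed notion.

**Lemma 9.** For integers $s\ge1$ and $1\le q\le k$, the set $\Gamma$ is covered by the union of four systems:

- a horizontal and a vertical $s$-system, each of length $\tilde O(nk/s)$;
- a horizontal and a vertical $q$-system, each of length $\tilde O(nks/q)$.

*Proof.* Consider three partitions into rectangles:

1. the partition from (F2);
2. its pullback, which replaces $P\times Q$ by $p^{-1}(P)\times Q$;
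3. the partition of $\{(i,j):j<i\}$ obtained by recursively halving $[n]$ and taking the product of the upper half and the lower half.

In each partition, every row and column meets $O(\log n)$ rectangles. Their common refinement therefore partitions $\{(i,j):j<i\}$ into rectangles, called *pieces*, such that every row and column meets $O(\log^3n)$ pieces.

On each piece, both $f(i,j)=A[i,j]$ and $g(i,j)=A[p(i),j]$ are simple. They differ exactly on the entries of $\Gamma$ in that piece. Apply Lemma 8 to every piece $P\times Q$, and treat its row-thin family as follows.

Cut each rectangle with at least $s$ rows into strips of at most $s$ rows. Their contribution to the length is at most twice the area of the rectangle divided by $s$. Over all pieces, the total is $\tilde O(|\Gamma|/s)=\tilde O(nk/s)$.

The remaining rectangles of the family involve only $\tilde O(ks)$ rows altogether. Partition these rows into $\tilde O(ks/q)$ groups of size at most $q$, and take the product of each group with $Q$. The sum of $|Q|$ over all pieces is $\tilde O(n)$, so the total length is $\tilde O(nks/q)$.

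Both resulting families are row-thin, since each row meets $\tilde O(1)$ pieces. The column-thin families give the two vertical systems symmetrically. ∎

### 5.4 Finding a cheap cover

The algorithm does not know the systems of Lemma 9. Their existence is enough to make a greedy rule succeed.

**Lemma 10.** A cover of $\Gamma$ of cost $\tilde O(nk^\theta)$, with block sizes at most $k$, can be computed in time $\tilde O(n^2k^\theta)$.

*Proof.* Put
$$\kappa=k^{1/(1+\beta+\beta^2)},\qquad s=\lceil\kappa^\beta\rceil,\qquad q=\lceil\kappa^{1+\beta}\rceil=\lceil k^\theta\rceil.$$
Then $s\le q\le k$, and both $ks^{-\beta}$ and $ksq^{-\beta}$ are $O(q)$. So each $b$-system of Lemma 9 has a length $\lambda$ satisfying
$$\lambda b^\gamma=\tilde O(nq).\tag{2}$$

*Heavy rows and columns.* Call a row or column *heavy* if it has more than $nq/k$ entries of $\Gamma$. There are $\tilde O(k^2/q)$ of these. Cover them entirely with $\tilde O(n/q)$ blocks of size $k$. Since $1-\theta\le\beta^2\le\beta/2$, we have $k^{1+\gamma}=k^{2-\beta}\le q^2$. So these blocks cost $\tilde O(nq)$.

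*Greedy rule.* Let $F$ be the set of uncovered entries of $\Gamma$, and put $e=|F|$. For a row $x$, let $F_x=\{y:(x,y)\in F\}$.

For $b\in\{s,q\}$ and $F_x\ne\emptyset$, let $P_{x,b}$ consist of $b$ rows $x'$ with the largest overlaps $|F_x\cap F_{x'}|$. We include $x$ itself, which has the largest possible overlap. The *move* $(x,b)$ covers $P_{x,b}\times F_x$ with $\lceil|F_x|/b\rceil$ blocks of size $b$. Its *gain*, the number of newly covered entries, is
$$\operatorname{gain}(x,b)=\sum_{x'\in P_{x,b}}|F_x\cap F_{x'}|.$$
Empty rows have gain zero. Column moves are defined symmetrically.

While $e>nq$, perform a move with the smallest ratio of cost to gain. Then cover the remaining entries by 1-blocks, at cost at most $nq$.

*Cost.* Suppose $e>nq$. One of the four systems covers at least $e/4$ entries of $F$. By symmetry, assume it is a horizontal $b$-system of length $\lambda$. Let its rectangles be $P_t\times Q_t$, containing $e_t$ entries of $F$. Let each row meet at most $L=\tilde O(1)$ of them. By Cauchy–Schwarz,
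$$\sum_{x\in P_t}\operatorname{gain}(x,b)\ \ge\sum_{x,x'\in P_t}|F_x\cap F_{x'}|\ \ge\sum_{y\in Q_t}|\{x\in P_t:y\in F_x\}|^2\ \ge\ \frac{e_t^2}{|Q_t|}.$$
Summing over $t$ and applying Cauchy–Schwarz again gives
$$L\sum_x\operatorname{gain}(x,b)\ \ge\ \frac{(\sum_te_t)^2}{\lambda}\ \ge\ \frac{e^2}{16\lambda}.$$

The costs of all row moves $(x,b)$ sum to at most $(e/b+n)b^{1+\gamma}\le2eb^\gamma$, because $e>nq\ge nb$. So some move has a ratio of cost to gain of at most
$$\frac{32L\lambda b^\gamma}{e}=\frac{\tilde O(nq)}{e},$$
by (2). The sum of $\operatorname{gain}/e$ over all performed moves is at most $1+\frac12+\dots+\frac1{|\Gamma|}=O(\log n)$. Thus the moves cost $\tilde O(nq)$ in total.

*Time.* Maintain the overlap of every pair of rows and every pair of columns. After the heavy rows and columns are removed, one entry affects $O(nq/k)$ overlaps. So initialization and all later deletions make $\tilde O(nk\cdot nq/k)=\tilde O(n^2q)$ changes.

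Store the overlaps of each row and column in a balanced search tree with subtree sizes and sums. Then a change or a gain evaluation takes $O(\log n)$ time. Every move empties a row or a column, so there are at most $2n$ moves. Selecting a move and scanning its rectangle takes time $\tilde O(nq)$. The total time is $\tilde O(n^2q)$. ∎

### 5.5 Completing the proof

For part (a), run Lemma 6 and cover $\Gamma$ by 1-blocks. Lemma 7 gives a representation with $\tilde O(nk)$ arcs. Run Dijkstra's algorithm from every vertex.

For part (b), run Lemmas 6, 10 and 7. In time $\tilde O(n^2k^\theta)$ they give a representation on $\Theta(n)$ nodes, with a cover of cost $\tilde O(nk^\theta)$ and block sizes at most $k$. Lemma 3 then computes all distances in time $\tilde O(n^2k^\theta)$, provided $k^r=O(n)$.

It remains to remove the assumption that $k$ is known. We compute $\Gamma$ exactly from the chosen parents, so every completed run returns correct distances. The value of $k$ and the random choices affect only the running time.

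Try $k=2,4,8,\dots$, capped at $n$, and abort each run when it exceeds the time bound for that value. If all runs abort, use Floyd–Warshall. The first guess that is at least $\mathrm{cw}(G)$ is at most $2\,\mathrm{cw}(G)$, and it succeeds with probability $1-O(1/n)$. The time limits up to that guess form a geometric sum. All later work takes time $\tilde O(n^3)$, so it contributes $\tilde O(n^2)$ to the expectation. This proves Theorem 2. ∎

**Remark.** Part (a) uses only (F1). It therefore solves vertex-weighted APSP in expected time $\tilde O(dn^2)$ on every graph of *symmetric difference* at most $d$, for $d\ge1$. This condition says that every induced subgraph with at least two vertices has two vertices whose neighbourhoods differ in at most $d$ places. For comparison, [7] gives time $O(n^{7/3}\log^2n)$ for unweighted graphs with $d=O(n^{1/3})$.

## References

1. A. Abboud, N. Fischer, C. Jin, V. Vassilevska Williams, Z. Xi. All-pairs shortest paths with few weights per node. STOC 2025. arXiv:2506.20017.
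2. J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, R. Zhou. More asymmetry yields faster matrix multiplication. SODA 2025.
3. J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
4. M. Bannach, F. Marwitz, T. Tantau. Faster graph algorithms through DAG compression. STACS 2024.
5. É. Bonnet, J. Duron, M. Pilipczuk, M. Sokołowski, S. Toruńczyk. Time-optimal APSP and matrix multiplication in classes of linear neighborhood complexity. arXiv:2608.25212, 2026.
6. É. Bonnet, J. Duron, J. Sylvester, V. Zamaraev. Symmetric-difference (degeneracy) and signed tree models. MFCS 2024.
7. É. Bonnet, C. Geniet, E. J. Kim, S. Moon. Fast shortest path in graphs with sparse signed tree models and applications. ICALP 2026. arXiv:2602.16605.
8. T. M. Chan. More algorithms for all-pairs shortest paths in weighted graphs. SIAM J. Comput. 39, 2010.
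9. G. Ducoffe. Optimal diameter computation within bounded clique-width graphs. arXiv:2011.08448. Journal version: Optimal centrality computations within bounded clique-width graphs, Algorithmica 84, 2022.
10. G. N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. SIAM J. Comput. 14, 1985.
11. P. Indyk, R. Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. STOC 1998.
12. R. Kannan, S. Vempala, A. Vetta. On clusterings: good, bad and spectral. J. ACM 51, 2004.
13. S. Kratsch, F. Nelles. Efficient parameterized algorithms for computing all-pairs shortest paths. STACS 2020. arXiv:2001.04908.
14. G. Lotti, F. Romani. On the asymptotic complexity of rectangular matrix multiplication. Theoret. Comput. Sci. 23, 171–185, 1983.
15. OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026.
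16. S. Oum, P. Seymour. Approximating clique-width and branch-width. J. Combin. Theory Ser. B 96, 2006.
17. L. Planken, M. de Weerdt, R. van der Krogt. Computing all-pairs shortest paths by leveraging low treewidth. J. Artif. Intell. Res. 43, 2012.
18. U. Zwick. All pairs shortest paths using bridging sets and rectangular matrix multiplication. J. ACM 49, 2002.
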